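\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Hrs}{\widehat{H^r_s}}
\newcommand{\X}[1]{X^r_{s,#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Local wellposedness for the modified KdV-equation]
{An elementary proof of local wellposedness for the modified
KdV-equation in Fourier-Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gr\"unrock and of
Gr\"unrock and Vega that
\[u_t+u_{xxx}=(u^3)_x,\qquad u(0)=u_0\]
is locally well posed for data with
$\jb{\xi}^s\widehat{u_0}\in L^{r'}(\R)$, whenever $1<r\le2$ and
$s\ge\frac12-\frac1{2r}$. Frequency space is split into two regions, and
each is treated by H\"older's inequality and changes of variables. No
estimate of Strichartz, Fefferman-Stein or Hardy-Littlewood-Sobolev type
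is needed, and there is no interpolation or dyadic decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Kenig, Ponce and Vega \cite{KPV93} solved the Cauchy problem for the
modified KdV-equation
\begin{equation}\label{mkdv}
u_t+u_{xxx}=(u^3)_x,\qquad u(0)=u_0
\end{equation}
locally in time for $u_0\in H^s(\R)$, $s\ge\frac14$. Gr\"unrock \cite{G04}
came closer to the scaling threshold by working in the spaces $\Hrs$ with
norm
\[\|u_0\|_{\Hrs}=\|\jb{\xi}^s\widehat{u_0}\|_{L^{r'}},\qquad
\jb{\xi}=(1+\xi^2)^{\frac12},\quad \frac1r+\frac1{r'}=1.\]
He proved local wellposedness for $\frac43<r\le2$ and
$s\ge s(r):=\frac12-\frac1{2r}$. The difficulty lies in a trilinear estimate
in spaces of Bourgain's type \cite{B93}. In \cite{G04} it is derived from a
bilinear Airy-estimate, with its interpolated and dual versions, and from a
Fefferman-Stein-estimate, which in turn rests on the Sobolev and
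Hardy-Littlewood-Sobolev inequalities and on interpolation. Gr\"unrock and
Vega \cite{GV09} reached all $r>1$ by means of three trilinear
Airy-estimates, whose proofs also involve Kato smoothing and a maximal
function estimate. The extension to a larger scale of spaces by Chen, Guo and
Huang \cite{CGH24} builds on the estimates of both papers. Complete
integrability gives wellposedness for real data in $H^s$, $s>-\frac12$
(see \cite{HKV24}), but that result does not include Lipschitz dependence
in $\Hrs$.

The purpose of this note is to prove local wellposedness directly, for all
$1<r\le2$ and $s\ge s(r)$. The result, Theorem \ref{t3} below, contains the
wellposedness theorems of \cite{G04} and \cite{GV09}; only the proof is new.
For the trilinear estimate we need the inequalities of H\"older and Young,
changes of variables, and Morse's lemma at a single point.

The idea is as follows. On a plane $\xi_1+\xi_2+\xi_3=\xi\ne0$ the resonance
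function $\Phi=\xi_1^3+\xi_2^3+\xi_3^3-\xi^3$ has one local extremum and
three saddle points. Where the three numbers $|\xi_i+\xi_j|$ are nearly
equal, we are away from the saddles, and one application of H\"older's
inequality suffices. Everywhere else we freeze the value of $\Phi$ and label
the frequencies so that $|\xi_1+\xi_2|$ is the \emph{middle} one of the three
numbers. With this choice the map $(\xi,\xi_3)\mapsto(\xi_1,\xi_2)$ has a
Jacobian comparable to $1$. So H\"older's inequality applies again, and it
leaves only the integral of a power of one variable.

Several ingredients are taken from earlier work. The argument in the first
region is the $L^{r'}$-form of the Cauchy-Schwarz method of \cite{KPV96}. It
appears, close to the diagonal and with a logarithmic loss, in case 3.2.2 of
\cite{GV09}, and the use of scaling and Morse's lemma in this context follows
Correia, Oliveira and Silva \cite{COS23}. Decompositions by the sizes of the
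$|\xi_i+\xi_j|$ are common, see e.g.\ \cite{MPV18}. The closest precedent for
the second region is the proof of Lemma 3 in \cite{GV09}, which uses the same
parametrization of the level sets of $\Phi$. There one integrates first over
the time frequency and applies the Hardy-Littlewood-Sobolev inequality twice,
whereas we keep $\Phi$ fixed and integrate over $\xi$. For $r=2$ our argument
groups the four frequencies into two pairs, as do Tao's proof in \cite{T01}
and the Schur test in \cite{COS23}.

Section 2 contains the standard reduction to the trilinear estimate, with
proofs. The two regions are treated in section 3 and combined in section 4.
Throughout, $1<r\le2$ and
\[p:=r'\in[2,\infty),\qquad\text{so that}\quad s(r)=\frac1{2p}.\]
We write $\|\cdot\|_p$ for the norm of $L^p$. Constants $c$ depend only on
the exponents, and functions may be complex valued.

\section{The restriction norm framework}

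The results of this section are known, see \cite{G96} for $r=2$ and section 2
of \cite{G04} in general.

\subsection{The spaces}

Let $\widehat u(\xi,\tau)=\iint e^{-i(x\xi+t\tau)}u\,dx\,dt$, and let
$U(t)=e^{-t\partial_x^3}$, the multiplier with symbol $e^{it\xi^3}$. The
Fourier transform of $U(-t)u(t)$ is $\widehat u(\xi,\xi^3+\sigma)$, and
$\X{b}$ is the Banach space with norm
\[\|u\|_{\X{b}}=\|\jb{\xi}^s\jb{\sigma}^b\,
\widehat u(\xi,\xi^3+\sigma)\|_{L^p_{\xi\sigma}}.\]
Functions with integrable Fourier transform are dense in it. If $b>\frac1r$,
then $\jb{\sigma}^{-b}\in L^r$, so
\begin{equation}\label{L1}
\int\|\jb{\xi}^s\widehat u(\xi,\xi^3+\sigma)\|_{L^p_\xi}\,d\sigma
\le c\|u\|_{\X{b}}.
\end{equation}
By Fourier inversion in $\sigma$ and dominated convergence, $\X{b}$ then
embeds into the bounded continuous functions $\R\to\Hrs$. The restrictions of
its elements to $|t|\le\delta$ form a Banach space
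$\X{b}(\delta)\subset C([-\delta,\delta],\Hrs)$, normed by the infimum over
all extensions.

\subsection{The linear equation}

Fix $\psi\in C_0^\infty(\R)$ with $\psi=1$ on $[-1,1]$. By the definition of
the norm,
\begin{equation}\label{free}
\|\psi(t)U(t)u_0\|_{\X{b}}=\|\jb{\sigma}^b\widehat\psi\|_p\,\|u_0\|_{\Hrs}.
\end{equation}
For the Duhamel term we use a pointwise kernel bound, as in \cite{DNY21}.

\begin{lemma}\label{l1}
Let $b>\frac1r$, $b-1<b'\le0$ and $0<\delta\le1$. Then, for $F\in\X{b'}$ with
$\widehat F\in L^1$,
\[\Big\|\psi(t/\delta)\int_0^tU(t-t')F(t')\,dt'\Big\|_{\X{b}}
\le c\,\delta^{1+b'-b}\|F\|_{\X{b'}}.\]
\end{lemma}

\begin{proof}
Let $f$ be a function of $t$ alone with $\widehat f\in L^1$, and put
$v_\delta(t)=\psi(t/\delta)\int_0^tf$. Then
\[\widehat{v_1}(\tau)=\frac1{2\pi}\int
\frac{\widehat\psi(\tau-\sigma)-\widehat\psi(\tau)}{i\sigma}\,
\widehat f(\sigma)\,d\sigma .\]
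The quotient is bounded by
$c\jb{\sigma}^{-1}(\jb{\tau-\sigma}^{-3}+\jb{\tau}^{-3})$; for
$|\sigma|\le1$ use the mean value theorem. Since $0<b<1$, we have
$\jb{\tau}^b\le c\jb{\tau-\sigma}\jb{\sigma}^b$. With
$w=\jb{\sigma}^{b-1}|\widehat f|$ it follows that
\[\jb{\tau}^b|\widehat{v_1}(\tau)|\le c\,(\jb{\cdot}^{-2}*w)(\tau)
+c\jb{\tau}^{-2}\int\jb{\sigma}^{-b}w(\sigma)\,d\sigma .\]
By Young's and H\"older's inequalities the right hand side has $L^p$-norm at
most $c\|w\|_p$. Applying this to $\delta f(\delta\,\cdot)$ and rescaling,
we get
\[\|\omega^b\widehat{v_\delta}\|_p\le c\|\omega^{b-1}\widehat f\|_p,
\qquad\omega(\tau)=(\delta^{-2}+\tau^2)^{\frac12}.\]
Here $\omega^b\ge\jb{\tau}^b$ and
$\omega^{b-1}\le\delta^{1+b'-b}\jb{\tau}^{b'}$. Now let $f(t)$ be the spatial
Fourier transform of $U(-t)F(t)$ at $\xi$, multiply by $\jb{\xi}^s$ and take
the $L^p_\xi$-norm.
\end{proof}

\subsection{Reduction to a trilinear estimate}

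Let $b,b'$ be as in Lemma \ref{l1}, and suppose that
\begin{equation}\label{tri}
\|\partial_x(u_1u_2u_3)\|_{\X{b'}}\le c\prod_{i=1}^3\|u_i\|_{\X{b}}
\end{equation}
for all $u_i\in\X{b}$ with $\widehat{u_i}\in L^1$. Then
$\partial_x(u_1u_2u_3)$ and its Duhamel integral extend by continuity to all
$u_i\in\X{b}$. The extensions can be computed by truncating the $u_i$ to
$|\xi|\le n$, which makes $\widehat{u_i}$ integrable by \eqref{L1}, and
letting $n\to\infty$. The truncation acts at each time separately, so the
results on $[-\delta,\delta]$ depend only on the restrictions of the $u_i$ to
this interval. As usual, we call $u\in\X{b}(\delta)$ a solution of
\eqref{mkdv} if
\[u(t)=\Lambda_{u_0}u(t):=U(t)u_0+\int_0^tU(t-t')\,\partial_x(u^3)(t')\,dt',
\qquad|t|\le\delta .\]

\begin{theorem}\label{t1}
Suppose that \eqref{tri} holds with $b>\frac1r$ and $b-1<b'\le0$. Then for
every $R>0$ there is a $\delta=\delta(R)\in(0,1]$ such that \eqref{mkdv} has
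exactly one solution $u\in\X{b}(\delta)$ whenever $\|u_0\|_{\Hrs}\le R$. It
belongs to $C([-\delta,\delta],\Hrs)$, and $u_0\mapsto u$ is Lipschitz
continuous from this ball of data into $\X{b}(\delta)$.
\end{theorem}

\begin{proof}
Write $\|\cdot\|$ for the norm of $\X{b}(\delta)$ and $\theta=1+b'-b>0$. As
$u^3-v^3=(u-v)(u^2+uv+v^2)$, we obtain from \eqref{free}, Lemma \ref{l1} and
\eqref{tri} that
\begin{equation}\label{contr}
\|\Lambda_{u_0}u-\Lambda_{v_0}v\|\le C\|u_0-v_0\|_{\Hrs}
+C\delta^\theta(\|u\|+\|v\|)^2\|u-v\|,
\end{equation}
with $C$ independent of $\delta\le1$. Choose $\delta$ with
$C\delta^\theta(4CR)^2\le\frac12$. Then $\Lambda_{u_0}$ maps the ball
$\|u\|\le2CR$ into itself (take $v_0=0$, $v=0$) and is a contraction there.
By \eqref{contr} the fixed points satisfy
$\|u-v\|\le2C\|u_0-v_0\|_{\Hrs}$.

Finally, let $u,v\in\X{b}(\delta)$ be solutions of any size with the same
data, and suppose that $u(t_0)=v(t_0)$, $|t_0|<\delta$. After a translation
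in time, \eqref{contr} on a sufficiently short interval shows that $u=v$ near
$t_0$. So the set of such $t_0$ is open and closed in $(-\delta,\delta)$. It
contains $0$, hence $u=v$.
\end{proof}

\section{Two trilinear Airy-estimates}

From now on $s\ge\frac1{2p}$. For $(\xi_1,\xi_2,\xi_3)\in\R^3$ we put
$\xi=\xi_1+\xi_2+\xi_3$,
\[\Phi=\xi_1^3+\xi_2^3+\xi_3^3-\xi^3
=-3(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_3+\xi_1),\qquad
m=\frac{|\xi|\jb{\xi}^s}{\jb{\xi_1}^s\jb{\xi_2}^s\jb{\xi_3}^s}.\]
For $E\subset\R^3$ and nonnegative Borel functions $g$ on $\R^2$ and
$f_1,f_2,f_3$ on $\R$ let
\[Q_E=Q_E(g;f_1,f_2,f_3)=\int_E m\,g(\xi,\Phi)\,
f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)\,d\xi_1d\xi_2d\xi_3 .\]
This form arises when the nonlinearity, evaluated at three solutions of the
Airy-equation, is tested against $g$ on the Fourier side. Since
$\jb{\xi}\le3\max_i\jb{\xi_i}$ and $2s\ge\frac1p$, we have
\begin{equation}\label{m}
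m\le c\,|\xi|\,\big(\min_i\jb{\xi_i}\big)^{-\frac1p}.
\end{equation}
The assumption on $s$ will not be used again.

Let $H\ge M\ge L$ be the numbers $|\xi_1+\xi_2|$, $|\xi_2+\xi_3|$,
$|\xi_3+\xi_1|$ in decreasing order, so that $|\Phi|=3HML$. Each of
$2\xi,2\xi_1,2\xi_2,2\xi_3$ has the form $\pm H\pm M\pm L$, and therefore
\begin{equation}\label{size}
|H-M-L|\le2|\eta|\le3H\qquad\text{for }\eta\in\{\xi,\xi_1,\xi_2,\xi_3\}.
\end{equation}
The two regions are
\[A=\{H\le\tfrac32L\}\qquad\text{and}\qquad B=\{H>\tfrac32L\}.\]

\begin{lemma}\label{lA}
We have $\displaystyle Q_A\le c\,\|g\|_{L^r(\R^2)}\prod_{i=1}^3\|f_i\|_p$.
\end{lemma}

\begin{proof}
In $A$ we have $M+L-H\ge\frac13H$. By \eqref{size} all of $|\xi|$ and
$|\xi_i|$ are comparable to $H$, and \eqref{m} gives
$m\le c|\xi|^{\frac1r}$. By H\"older's inequality on $\R^3$,
\[Q_A\le c\Big(\int d\xi\,|\xi|\int_{A_\xi}g(\xi,\Phi)^r\,d\xi_1d\xi_2
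\Big)^{\frac1r}\prod_{i=1}^3\|f_i\|_p,\]
where $A_\xi$ is the part of $A$ in the plane $\xi_1+\xi_2+\xi_3=\xi$. So it
is enough to show, for $\xi\ne0$ and Borel functions $\varphi\ge0$, that
\begin{equation}\label{level}
|\xi|\int_{A_\xi}\varphi(\Phi)\,d\xi_1d\xi_2
\le c\int\varphi(\lambda)\,d\lambda .
\end{equation}
As $\Phi$ is homogeneous of degree three, the substitution
$\xi_i\to\xi\xi_i$ reduces this to $\xi=1$.

The set $A_1$ is compact, and $L>0$ on it. A critical point of $\Phi$ in the
plane $\xi=1$ satisfies $\xi_1^2=\xi_2^2=\xi_3^2$, so the only one with $L>0$
is $(\frac13,\frac13,\frac13)$. There the Hessian is positive definite, and
by Morse's lemma (\cite[Lemma 2.2]{M63}) there are smooth local coordinates
$(v_1,v_2)$ in which $\Phi=\mathrm{const}+v_1^2+v_2^2$. Near every other
point of $A_1$ there are smooth coordinates in which $\Phi=v_1$. In both
cases the integral of $\varphi(\Phi)$ over a small neighbourhood is at most
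$c\int\varphi$; in the first case use polar coordinates. Finitely many of
these neighbourhoods cover $A_1$, which proves \eqref{level}.
\end{proof}

In the region $B$ we estimate each level set of $\Phi$ separately.

\begin{lemma}\label{lB}
With $K(\lambda)=|\lambda|^{-\frac1p}+|\lambda|^{-\frac2{3p}}$ we have
\[Q_B\le c\int K(\lambda)\|g(\cdot,\lambda)\|_r\,d\lambda\;
\prod_{i=1}^3\|f_i\|_p .\]
\end{lemma}

\begin{proof}
Since $B$, $m$ and $\Phi$ are symmetric in $\xi_1,\xi_2,\xi_3$, it suffices,
up to a null set, to treat the part $B'$ of $B$ where $M=|\xi_1+\xi_2|>0$ and
$\xi_1>\xi_2$. We use the linear coordinates
\[a=\xi_1+\xi_2=\xi-\xi_3,\qquad y=\xi_1-\xi_2,\qquad z=\xi+\xi_3 .\]
Then $\xi_1^3+\xi_2^3=\frac14a(a^2+3y^2)$ and
$\xi^3-\xi_3^3=\frac14a(a^2+3z^2)$. Moreover, $y$ and $z$ are the difference
and the sum of $\xi_1+\xi_3$ and $\xi_2+\xi_3$, so that
$\{y,|z|\}=\{H-L,H+L\}$ in $B'$. Thus
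\begin{equation}\label{yz}
\Phi=\tfrac34a(y^2-z^2),\qquad |a|=M,\qquad
y,\,|z|\in[\tfrac13H,2H].
\end{equation}
For fixed $\xi,\xi_3$, that is for fixed $a,z$, we substitute $\lambda=\Phi$
for $y>0$. This gives
\[Q_{B'}=\int d\lambda\iint_{D_\lambda}g(\xi,\lambda)\,\frac{m}{3My}\,
f_1(\xi_1)f_2(\xi_2)\,f_3(\xi_3)\,d\xi_3\,d\xi .\]
Here $D_\lambda$ is the set of pairs $(\xi,\xi_3)$ that occur in
$B'\cap\{\Phi=\lambda\}$. All other quantities are now functions of
$\xi,\xi_3,\lambda$. Let $\frac1q=1-\frac2p$. H\"older's inequality, first in
$\xi_3$ with exponents $q,p,p$ and then in $\xi$ with exponents $r,p$, bounds
the inner double integral by
\begin{equation}\label{hoelder}
\|g(\cdot,\lambda)\|_r\;
\sup_\xi\Big\|\chi_{D_\lambda}\frac m{My}\Big\|_{L^q_{\xi_3}}\;
\|f_1(\xi_1)f_2(\xi_2)\|_{L^p(D_\lambda)}\;\|f_3\|_p .
\end{equation}
It remains to estimate the two middle factors for fixed $\lambda\ne0$.

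We begin with the third factor. For fixed $a$ we have $y\,dy=z\,dz$ by
\eqref{yz}. So $z\mapsto y$ is injective for each sign of $z$, and
$|dz/dy|\le6$. Since $d\xi\,d\xi_3=\frac12da\,dz$, it follows that
\[\|f_1(\xi_1)f_2(\xi_2)\|_{L^p(D_\lambda)}^p
\le c\iint f_1\Big(\frac{a+y}2\Big)^pf_2\Big(\frac{a-y}2\Big)^p\,dy\,da
\le c\,\|f_1\|_p^p\|f_2\|_p^p .\]

For the second factor we use $H\le2|\eta|+2M$ and $|\xi|\le\frac32H$, both
contained in \eqref{size}. With $\eta=\xi_i$ we get
$H\le c\jb{\xi_i}\jb{M}$, and so $m\le cH(\jb{M}/H)^{\frac1p}$ by \eqref{m}.
With $\eta=\xi$ we see that
\[\rho:=M^2(M+|\xi|)\]
is comparable to $M^2H$, and that $|\lambda|\le3M^2H\le6\rho$. As
$y\ge\frac13H$ and $M\le\rho^{\frac13}$, we obtain
\[\frac m{My}\le\frac cM\Big(\frac{\jb{M}}H\Big)^{\frac1p}
=c\,M^{-\frac1q}\Big(\frac{\jb{M}}{M^2H}\Big)^{\frac1p}
\le c\,M^{-\frac1q}K(\rho).\]
If $q=\infty$, this is at most $cK(\lambda)$. If $q<\infty$, we note that
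$M=|\xi-\xi_3|$, and that for fixed $\xi$ the quantity $\rho$ increases with
$M$, with $\frac{dM}M\le\frac{d\rho}\rho$. Hence
\[\int\chi_{D_\lambda}\Big(\frac m{My}\Big)^qd\xi_3
\le c\int_{|\lambda|/6}^\infty K(\rho)^q\,\frac{d\rho}\rho
\le c\,K(\lambda)^q .\]
In either case the second factor in \eqref{hoelder} is at most
$cK(\lambda)$, and the lemma follows.
\end{proof}

\section{The estimate for the nonlinearity}

We pass to $\X{b}$ in the usual way (cf.\ \cite{G96}), by regarding each
$u_i$ as a superposition of modulated free solutions.

\begin{theorem}\label{t2}
The estimate \eqref{tri} holds for $1<r\le2$, $s\ge s(r)$, $b>\frac1r$ and
$b'<-\frac1{3r'}$.
\end{theorem}

\begin{proof}
We may assume that $\|u_i\|_{\X{b}}=1$. Put
\[f_i^\sigma(\xi)=\jb{\xi}^s|\widehat{u_i}(\xi,\xi^3+\sigma)|,\qquad
h_i(\sigma)=\|f_i^\sigma\|_p,\qquad h=h_1*h_2*h_3 .\]
Then $\|h_i\|_p\le1$, and $\|h_i\|_1\le c$ by \eqref{L1}. So
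$\|h\|_1+\|h\|_p\le c$ by Young's inequality.

If $\tau_i=\xi_i^3+\sigma_i$ and $\tau=\tau_1+\tau_2+\tau_3$, then
$\tau-\xi^3=\Phi+\sigma_1+\sigma_2+\sigma_3$. By the duality of $L^p$ and
$L^r$ it therefore suffices to bound
\[I=\int Q_{\R^3}\big(g(\cdot,\cdot+\sigma_1+\sigma_2+\sigma_3);
f_1^{\sigma_1},f_2^{\sigma_2},f_3^{\sigma_3}\big)\,
d\sigma_1d\sigma_2d\sigma_3\]
uniformly over all $g\ge0$ for which $\gamma(\sigma):=\|g(\cdot,\sigma)\|_r$
satisfies $\|\jb{\sigma}^{-b'}\gamma\|_r\le1$. Lemmas \ref{lA} and \ref{lB}
give
\[I\le c\,\|\gamma\|_r\|h\|_1
+c\iint K(\lambda)\gamma(\lambda+\sigma)h(\sigma)\,d\sigma\,d\lambda .\]
The first term is bounded, because $\|\gamma\|_r\le1$. Since
$b'<-\frac1{3p}$, we can choose $\ell\in(1,\infty)$ with
\[\frac1p+b'<\frac1\ell<\frac2{3p}.\]
The right inequality shows that $K\in L^\ell(|\lambda|>1)$. Both together say
that $0<\frac1{\ell'}-\frac1r<-b'$, so $\|\gamma\|_{\ell'}\le c$ by
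H\"older's inequality. Also $K\in L^1(|\lambda|\le1)$, as $p>1$. By Young's
inequality the double integral is now at most
\[\|K\|_{L^1(|\lambda|\le1)}\|\gamma\|_r\|h\|_p
+\|K\|_{L^\ell(|\lambda|>1)}\|\gamma\|_{\ell'}\|h\|_1\le c .\qedhere\]
\end{proof}

In \cite{G04} the estimate \eqref{tri} is proved for $r>\frac43$ and
$b'<\frac1{2r}-\frac58=-\frac1{2r'}-\frac18$, so Theorem \ref{t2} contains
that estimate. In \cite{GV09} it is obtained for all $b'<0$. We do not recover
this larger range of $b'$, and wellposedness does not require it: for
$\frac1r<b<1-\frac1{3r'}$, any $b'\in(b-1,-\frac1{3r'})$ is admissible in both
Theorem \ref{t1} and Theorem \ref{t2}. This interval for $b$ is nonempty and
includes all the values used in \cite{G04}. We have proved

\begin{theorem}\label{t3}
Let $1<r\le2$, $s\ge\frac12-\frac1{2r}$ and $\frac1r<b<1-\frac1{3r'}$. For
every $R>0$ there is a $\delta>0$ such that, for all $u_0\in\Hrs$ with
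$\|u_0\|_{\Hrs}\le R$, the problem \eqref{mkdv} has a unique solution
$u\in\X{b}(\delta)$. This solution belongs to $C([-\delta,\delta],\Hrs)$, and
the map $u_0\mapsto u$ is Lipschitz continuous from the ball
$\|u_0\|_{\Hrs}\le R$ into $\X{b}(\delta)$.
\end{theorem}

\end{document}
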